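\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\PSHM}{\mathcal{PSH}^-(\Omega)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Comparison and connectivity with arbitrary boundary values]{The comparison principle and geodesic connectivity\\ with arbitrary boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
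We prove the comparison principle for the complex Monge-Amp\`ere operator in the whole Cegrell class $\E$ under the weakest possible boundary condition, an inequality between smallest maximal plurisubharmonic majorants. Membership in a class $\Ker(H)$ is not needed. The result comes from a necessary and sufficient condition for $u\geq v$ that is valid for all negative plurisubharmonic functions on any domain. We deduce a criterion for geodesic connectivity in $\E$, and we show that its boundary condition cannot be removed. On every bounded hyperconvex domain with $C^2$ boundary in $\C^n$, $n\geq2$, we construct negative pluriharmonic functions that disprove the idempotency conjecture, the rooftop equality conjecture, and both implications in the connectivity conjecture of \AA hag, Czy\.z, Lu and Rashkovskii.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Riesz decomposition theorem, a negative subharmonic function is determined by its Laplacian and its smallest harmonic majorant. In several complex variables the Laplacian gives way to the Monge-Amp\`ere operator of Bedford and Taylor \cite{BT76,BT82}, which Cegrell \cite{Ceg04} extended to its natural domain of definition $\E$ on a bounded hyperconvex domain $\Omega$. The harmonic majorant gives way to the smallest maximal plurisubharmonic majorant $\tilde u$, see \cite{Ceg08}. Since $u-\tilde u$ need not be plurisubharmonic, uniqueness theorems have relied on a stronger notion of boundary values. One writes $u\in\Ker(H)$ if $H+\varphi\leq u\leq H$ for some $\varphi\in\E$ with $\tilde\varphi=0$.

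The comparison principle in $\Ker(H)$ was proved in \cite{ACCP09} for measures that vanish on pluripolar sets, and a uniqueness theorem was proved there under an integrability condition. \AA hag, Czy\.z, Lu and Rashkovskii removed these restrictions in their main theorem \cite[Theorem 3.5]{ACLR}: if $H\in\E$, $u,v\in\Ker(H)$, $u\preceq v$ and $(dd^cu)^n\leq(dd^cv)^n$, then $u\geq v$. Here $u\preceq v$ means that $u\leq v+C_K$ on each compact set $K$. Do and Pham \cite[Theorem 1.5]{DP} then relaxed the hypothesis on the singularities to a condition in capacity, and compared the measures only on $\{u<v\}$. At the boundary they assume either that $\liminf(u-v)\geq0$, or that $u\in\Ker(H)$ and $v\leq H$.

Cegrell asked whether $u\in\Ker(\tilde u)$ for all $u\in\E$. Nguyen \cite{Ng} has recently shown that this fails, even for smooth functions on the ball. The results above therefore do not decide whether a smooth negative plurisubharmonic function is determined by $(dd^cu)^n$ and $\tilde u$. Our main result shows that it is. We write $\mu_r(u)$ and $\mu_s(u)$ for the non-pluripolar and the pluripolar part of the Monge-Amp\`ere measure.

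\bigskip
\noindent{\bf Theorem~\ref{thm:E}.} \emph{Let $u\in\E$ and $v\in\PSHM$. Then $u\geq v$ if and only if}
\[
\tilde u\geq\tilde v,\qquad \mu_s(u)\leq\mu_s(\max(u,v)),\qquad \mu_r(u)\leq\mu_r(v)\ \text{ on }\{u<v\}.
\]
\emph{In particular, if $u,v\in\E$, $u\preceq v$ and $(dd^cu)^n\leq(dd^cv)^n$, then $u\geq v$ if and only if $\tilde u\geq\tilde v$.}
\medskip

This contains the theorems of \cite{ACLR} and \cite{DP} just quoted (Remark~\ref{rem:earlier}), and each of its hypotheses is necessary. The integral form of the comparison principle holds under the same boundary condition (Corollary~\ref{cor:Xing}).

Neither the class $\E$ nor hyperconvexity is essential. Let $\hat u$ be the upper envelope of the negative plurisubharmonic functions that exceed $u$ only on a compact set, and only by a bounded amount. Theorem~\ref{thm:general} shows that on any domain
\[
\mu_r(u)\leq\mu_r(v)\ \text{ on }\{u<v\}\quad\text{and}\quad \hat u\geq v\qquad\Longrightarrow\qquad u\geq v .
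\]
Thus every negative plurisubharmonic function is determined by the pair $(\mu_r(u),\hat u)$. Envelopes of this kind, and the corresponding Dirichlet problem, were studied by Do, Do, Le and Pham \cite{DDLP}.

The proof starts from a comparison lemma for compactly supported perturbations, which uses the difference envelopes of \cite{ACLR}. The new step is an iteration. The boundary condition turns the inequality $v+u/k\leq u$ into $v+u/(k+1)\leq u$, and the case $k=1$ is trivial.

Our second subject is geodesic connectivity. Rashkovskii \cite{Ras22,Ras23} approached it through the asymptotic rooftop envelope $P[u](v)$ and the residual function $g_u=P[u](0)$. He conjectured the \emph{idempotency} $g_{g_u}=g_u$ and the \emph{rooftop equality} $P[u](v)=P(g_u,v)$. Conjecture 4.1 of \cite{ACLR} asserts that $u_0,u_1\in\E$ can be joined by a plurisubharmonic geodesic exactly when $g_{u_0}=g_{u_1}$. In \cite[Theorems 4.5, 4.9 and 4.13]{ACLR}, statements of these three types are proved in classes $\Ker(H)$, provided that they hold for the functions $H$. Our comparison principle gives a criterion for all of $\E$.

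\bigskip
\noindent{\bf Theorem~\ref{thm:conn}.} \emph{Two functions $u_0,u_1\in\E$ are connectable if and only if}
\[
u_0\leq g_{u_1},\quad u_1\leq g_{u_0},\qquad \big(P[u_1](u_0)\big)^{\sim}=\tilde u_0,\quad \big(P[u_0](u_1)\big)^{\sim}=\tilde u_1 .
\]

The conjectures predict that the last two conditions are superfluous. We show that they are not, and that all three conjectures are false.

\bigskip
\noindent{\bf Theorem~\ref{thm:counter}.} \emph{Let $\Omega\subset\C^n$, $n\geq2$, be a bounded hyperconvex domain with $C^2$ boundary. There are negative pluriharmonic functions $u_0,u_1$ on $\Omega$ with the same residual function $g$ such that:}
\begin{enumerate}
\item \emph{$g$ is bounded and $g\not\equiv0$, so that $g_g=0\neq g$;}
\item \emph{$P[u_0](u_1)\neq u_1=P(g_{u_0},u_1)$, so that $u_0$ and $u_1$ are not connectable;}
\item \emph{each of $u_0$ and $u_1$ is connectable to $g$.}
\end{enumerate}
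\medskip

In particular, connectivity is not transitive, so it cannot be described by the equality of any invariant. This contrasts with compact K\"ahler manifolds, where the analogue of $g_u$ is always idempotent \cite{PSWZ}. The closest earlier examples known to us are those of \cite[Remark 4.4]{ACLR} and \cite[Corollary 1.3]{DN}. They show that $g_{P(u-g_u)}$ need not vanish, which closes one route to the conjectures without disproving them.

Section~\ref{sec:prelim} collects the known facts that we use. Section~\ref{sec:uniq} proves the comparison principles, and Section~\ref{sec:roof} applies them to rooftops and geodesics. The counterexamples are constructed in Section~\ref{sec:counter}. Section~\ref{sec:open} lists what we leave open.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\C^n$ be a domain, and let $\PSHM$ be the set of plurisubharmonic functions $u\leq0$ on $\Omega$ with $u\not\equiv-\infty$. We use two standard facts without comment. An inequality between plurisubharmonic functions that holds almost everywhere holds everywhere. The supremum of a family in $\PSHM$ agrees with its upper semicontinuous regularization quasi-everywhere, that is, outside a pluripolar set \cite{BT82}.

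For $h$ bounded above, $P(h)$ is the largest plurisubharmonic function that is $\leq h$ quasi-everywhere. We write $P(h_1,\dots,h_m)=P(\min_jh_j)$, and
\[
P[u](v)=\Big(\lim_{C\to+\infty}P(u+C,v)\Big)^*,\qquad u,v\in\PSHM .
\]

\begin{definition}
For $u\in\PSHM$ we set
\begin{align*}
g_u&=\big(\sup\{\phi:\ \phi\leq u+C\text{ for some }C\}\big)^*=P[u](0),\\
\tilde u&=\big(\sup\{\phi:\ \phi\leq u\text{ on }\Omega\setminus K\text{ for some }K\}\big)^*,\\
\hat u&=\big(\sup\{\phi:\ \phi\leq u+C\one_K\text{ for some }C\text{ and }K\}\big)^*.
\end{align*}
Here $\phi\in\PSHM$, $C>0$ is a constant, and $K\subset\Omega$ is compact.
\end{definition}

Clearly $u\leq\hat u\leq\min(\tilde u,g_u)$, and $\hat u=\tilde u$ if $u$ is locally bounded. The map $u\mapsto\tilde u$ is increasing, and $(u+v)^\sim\geq\tilde u+\tilde v$.

Put $u_t=\max(u,-t)$. The non-pluripolar Monge-Amp\`ere measure \cite{BT87} of $u\in\PSHM$ is the increasing limit
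\[
\mu_r(u)=\lim_{t\to+\infty}\one_{\{u>-t\}}(dd^cu_t)^n .
\]
It vanishes on pluripolar sets and equals $(dd^cu_t)^n$ on $\{u>-t\}$. It need not be locally finite, but it is finite on $K\cap\{u>-t\}$ for every compact set $K$.

\begin{lemma}\label{lem:np}
Let $u,v\in\PSHM$. Then $\mu_r(u+v)\geq\mu_r(u)+\mu_r(v)$. If $u\leq v$, then $\mu_r(u)\leq\mu_r(v)$ on $\{u=v\}$.
\end{lemma}

\begin{proof}
For bounded functions, the first statement follows from multilinearity and the second is the maximum principle (see \cite[Theorem 2.2]{ACLR}). In general, $u>-t$, $v>-t$ and $(u+v)_t=u_t+v_t$ on the plurifine open set $\{u+v>-t\}$. By plurifine locality \cite{BT87}, the first inequality holds on this set. Applying the second statement to $u_t\leq v_t$ gives the second inequality on $\{u=v>-t\}$. Now let $t\to+\infty$.
\end{proof}

We need the following case of \cite[Theorem 2.7]{ACLR}; see also \cite{GLZ19}.

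\begin{theorem}\label{thm:env}
If $h$ is bounded and quasi-continuous on a ball, then $(dd^cP(h))^n$ is carried by $\{P(h)=h\}$.
\end{theorem}

Whenever Cegrell classes or geodesics appear, $\Omega$ is bounded and hyperconvex. The class $\F$ consists of the limits of decreasing sequences of bounded plurisubharmonic functions with boundary limit zero and uniformly bounded total Monge-Amp\`ere mass. A function $u\in\PSHM$ is in $\E$ if near each compact set it agrees with a function in $\F$. We set $\Ker=\{u\in\E:\tilde u=0\}$. For $u\in\E$,
\[
(dd^cu)^n=\mu_r(u)+\mu_s(u),\qquad\mu_s(u)=\one_{\{u=-\infty\}}(dd^cu)^n,
\]
and $\E^a=\{u\in\E:\mu_s(u)=0\}$. We use the following known results.

\begin{itemize}\itemsep1mm
\item[(C1)] The classes $\F\subset\Ker\subset\E$ are convex cones, and each contains all negative plurisubharmonic majorants of its members. Locally bounded functions in $\PSHM$ are in $\E$. A function $u\in\E$ is maximal if and only if $(dd^cu)^n=0$, and $\tilde u$ is the smallest maximal plurisubharmonic majorant of $u$ \cite{Blo04,Ceg04,Ceg08}.
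\item[(C2)] If $u,v\in\E$ and $u\preceq v$, then $\mu_s(v)\leq\mu_s(u)$ (\cite[Lemma 4.1]{ACCP09}, \cite[Lemma 3.2]{ACLR}).
\item[(C3)] If $u,v\in\E$, $u\leq v$ and $\mu_s(u)=\mu_s(v)$, then $P(u-v)\in\E^a$ \cite[Lemma 3.3]{ACLR}.
\item[(C4)] If $u\in\E$, then $(dd^cg_u)^n=\mu_s(u)$ and $P(u-g_u)\in\E^a$ \cite[Theorem 4.2]{ACLR}.
\item[(C5)] Let $u\in\E$, and let $\mu$ be a positive measure with $\mu\leq\mu_r(u)$ or $\mu=\mu_s(u)$. If $\int(-w)\,d\mu<+\infty$ for some $w\in\PSHM$, $w\not\equiv0$, then $\mu=(dd^c\phi)^n$ for some $\phi\in\Ker$ with $\phi\geq u$ (\cite[Theorem 4.14]{ACCP09} followed by \cite[Theorem 5.2]{ACLR}).
\end{itemize}

\section{Uniqueness with Arbitrary Boundary Values}\label{sec:uniq}

We first work on an arbitrary domain $\Omega$. The following lemma adapts the argument of \cite[Lemma 3.4]{ACLR}.

\begin{lemma}\label{lem:local}
Let $u,\psi\in\PSHM$ satisfy $\psi\leq u+C\one_K$, where $C>0$ and $K\subset\Omega$ is compact. If $\mu_r(u)\leq\mu_r(\psi)$ on $\{u<\psi\}$, then $\psi\leq u$.
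\end{lemma}

\begin{proof}
Choose a ball $B=\{|z|<R\}$ containing $K$. Let $h=\min(u-\psi,0)$ at the points of $K$ where $u$ and $\psi$ are finite, and let $h=0$ on the rest of $B$. Then $-C\leq h\leq0$, and $h=\min(u-\psi,0)$ quasi-everywhere on $B\cap\Omega$. Since also $h=0$ on $B\setminus K$, the function $h$ is quasi-continuous on $B$.

Let $w=P(h)$, the envelope being taken on $B$. For large $A$ we have $A(|z|^2-R^2)\leq w\leq0$, so $w$ is bounded and tends to zero at $\partial B$. Moreover $w+\psi\leq u$ on $B\cap\Omega$. It is therefore enough to prove that $w\equiv0$.

Suppose not. Then $w<0$ on $B$. On $D=\{w=h\}$ we thus have $h<0$, so $D\subset K\cap\{-\infty<u<\psi\}$ and $w+\psi=u$ on $D$. Lemma~\ref{lem:np} and the hypothesis give
\[
\one_D(dd^cw)^n+\one_D\,\mu_r(\psi)\leq\one_D\,\mu_r(w+\psi)\leq\one_D\,\mu_r(u)\leq\one_D\,\mu_r(\psi).
\]
The sets $D\cap\{\psi>-t\}$ exhaust $D$, and $\mu_r(\psi)$ is finite on each of them. Hence $(dd^cw)^n$ vanishes on $D$, and by Theorem~\ref{thm:env} it vanishes on $B$. The Bedford-Taylor comparison principle gives $w\equiv0$, a contradiction.
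\end{proof}

\begin{theorem}\label{thm:general}
Let $\Omega\subset\C^n$ be a domain, and let $u,v\in\PSHM$ satisfy $\mu_r(u)\leq\mu_r(v)$ on $\{u<v\}$. The following are equivalent:
\begin{itemize}
\item[(a)] $u\geq v$;
\item[(b)] $\hat u\geq v$;
\item[(c)] $\tilde u\geq v$, and for each compact set $K\subset\Omega$ there is $\chi\in\PSHM$ with $g_\chi=0$ and $v+\chi\leq u$ on $K$.
\end{itemize}
\end{theorem}

The second condition in (c) holds when $v\preceq u$, with $\chi$ a constant.

\begin{proof}
Clearly (a) implies (b) and (c). For the converse, we first note that
\begin{equation}\label{eq:perturb}
\omega\in\PSHM,\quad v+\omega\leq u+C\one_K\qquad\Longrightarrow\qquad v+\omega\leq u .
\end{equation}
Indeed, $\{u<v+\omega\}\subset\{u<v\}$ and $\mu_r(v+\omega)\geq\mu_r(v)$, so Lemma~\ref{lem:local} applies to $\psi=v+\omega$.

We claim that under either (b) or (c), for every $0<\eta\leq1$,
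\begin{equation}\label{eq:step}
v+\eta u\leq u\qquad\Longrightarrow\qquad(1+\eta)v\leq u .
\end{equation}
Assume that $v+\eta u\leq u$.

Suppose that (b) holds. If $\phi\in\PSHM$ and $\phi\leq u+C\one_K$, then $v+\eta\phi\leq u+C\one_K$. So $v+\eta\phi\leq u$ by \eqref{eq:perturb}. Taking the supremum over $\phi$ gives $v+\eta\hat u\leq u$, and \eqref{eq:step} follows from $v\leq\hat u$.

Suppose that (c) holds. Let $\phi\in\PSHM$ satisfy $\phi\leq u$ outside a compact set $K$, and take $\chi$ as in (c) for this $K$. Let $\tau\in\PSHM$ satisfy $\tau\leq\chi+C$ for some $C>0$. Then
\[
v+\eta\phi+\tau\leq v+\eta u\leq u\ \text{ on }\Omega\setminus K,\qquad v+\eta\phi+\tau\leq v+\chi+C\leq u+C\ \text{ on }K.
\]
So $v+\eta\phi+\tau\leq u$ by \eqref{eq:perturb}. Since $g_\chi=0$, the supremum over $\tau$ gives $v+\eta\phi\leq u$. The supremum over $\phi$ then gives $v+\eta\tilde u\leq u$, and \eqref{eq:step} follows from $v\leq\tilde u$.

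We now show by induction that
\[
v+\frac1k\,u\leq u,\qquad k=1,2,\dots
\]
For $k=1$ this holds because $v\leq0$. If it holds for $k$, then \eqref{eq:step} gives $v\leq\frac{k}{k+1}u$, and adding $\frac1{k+1}u$ to both sides gives it for $k+1$. Letting $k\to\infty$, we obtain $v\leq u$ on $\{u>-\infty\}$, hence everywhere.
\end{proof}

We return to the Cegrell classes, where the condition on singularities can be read off from the measures.

\begin{lemma}\label{lem:Ea}
If $w\in\E^a$ and $K\subset\Omega$ is compact, then there is $\chi\in\PSHM$ with $g_\chi=0$ and $\chi=w$ on $K$.
\end{lemma}

\begin{proof}
Choose $\chi_0\in\F$ equal to $w$ near $K$, and put $\chi=\max(\chi_0,w)\in\F$. By (C2), $\mu_s(\chi)\leq\mu_s(w)=0$. By (C4) and (C1), $g_\chi$ is a maximal majorant of $\chi$. Hence $g_\chi\geq\tilde\chi=0$.
\end{proof}

\begin{theorem}\label{thm:E}
Let $u\in\E$ and $v\in\PSHM$. Then $u\geq v$ if and only if
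\begin{itemize}
\item[(i)] $\tilde u\geq\tilde v$,
\item[(ii)] $\mu_s(u)\leq\mu_s(\max(u,v))$, and
\item[(iii)] $\mu_r(u)\leq\mu_r(v)$ on $\{u<v\}$.
\end{itemize}
In particular, if $u,v\in\E$, $u\preceq v$ and $(dd^cu)^n\leq(dd^cv)^n$, then $u\geq v$ if and only if $\tilde u\geq\tilde v$.
\end{theorem}

\begin{proof}
The three conditions are clearly necessary. Assume that they hold. By (C2) there is equality in (ii), so $w=P(u-\max(u,v))$ is in $\E^a$ by (C3). We have $v+w\leq u$ and $v\leq\tilde v\leq\tilde u$. By Lemma~\ref{lem:Ea}, condition (c) of Theorem~\ref{thm:general} holds, and so $u\geq v$.

For the last statement, restrict the inequality $(dd^cu)^n\leq(dd^cv)^n$ to the pluripolar set $\{u+v=-\infty\}$ and to its complement. This gives $\mu_s(u)\leq\mu_s(v)$ and (iii). Since $u\preceq v$, we have $\max(u,v)\preceq v$, so (ii) follows from (C2).
\end{proof}

\begin{corollary}\label{cor:uniq}
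Two functions $u,v\in\PSHM$ are equal in each of the following cases:
\begin{enumerate}
\item $\mu_r(u)=\mu_r(v)$ and $\hat u=\hat v$;
\item $u,v\in\E^a$, $(dd^cu)^n=(dd^cv)^n$ and $\tilde u=\tilde v$;
\item $u,v\in\E$, $u\preceq v$, $(dd^cu)^n=(dd^cv)^n$ and $\tilde u=\tilde v$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) apply Theorem~\ref{thm:general} to $(u,v)$ and to $(v,u)$. In case (2) do the same with Theorem~\ref{thm:E}. In case (3), Theorem~\ref{thm:E} gives $u\geq v$. Then $v\preceq u$, and the roles can be exchanged.
\end{proof}

\begin{remark}\label{rem:earlier}
For $u\in\E$ the function $\tilde u$ is maximal, so (i) is equivalent to $\tilde u\geq v$. Both boundary conditions of \cite[Theorem 1.5]{DP} imply this inequality. If $u\geq H+\varphi$ with $\varphi\in\Ker$ and $H\geq v$, then $\tilde u\geq\tilde H+\tilde\varphi\geq v$. If $\liminf(u-v)\geq0$ at $\partial\Omega$, then $v-\varepsilon$ is a competitor for $\tilde u$ for every $\varepsilon>0$. By \cite[Theorem 1.7]{DP}, the capacity condition of that paper means that $u\geq v+w$ for some $w\in\E^a$, and this is covered by Lemma~\ref{lem:Ea} and Theorem~\ref{thm:general}.

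None of (i)--(iii) can be omitted. On the unit ball, take $v=0$ and, respectively, $u=-1$, $u=\log|z|$ and $u=|z|^2-1$.
\end{remark}

The next inequality is of the type introduced by Xing \cite{Xing96}. It is proved in \cite[Theorem 3.1]{ACCP09} under the assumption that $u\in\Ker(H)$ and $v\leq H$ for some $H\in\E$.

\begin{corollary}\label{cor:Xing}
Let $u,v\in\E$ satisfy $\tilde u\geq\tilde v$, and let $w\in\PSH(\Omega)$ with $-1\leq w<0$. Then
\begin{multline*}
\frac1{n!}\int_{\{u<v\}}(v-u)^n(dd^cw)^n+\int_{\{u<v\}}(-w)(dd^cv)^n\\
\leq\int_{\{u<v\}\cup\{u=-\infty\}}(-w)(dd^cu)^n .
\end{multline*}
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite. By (C5) there are $\phi_r,\phi_s\in\Ker$ with
\[
(dd^c\phi_r)^n=\one_{\{u<v\}}\mu_r(u),\qquad(dd^c\phi_s)^n=\mu_s(u),\qquad\phi_s\geq u .
\]
We apply Theorem~\ref{thm:E} to $u$ and $v'=v+\phi_r+\phi_s$. Condition (i) holds since $v'\leq v$. Condition (ii) follows from $\max(u,v')\leq\phi_s$ and (C2). Condition (iii) holds since $\mu_r(v')\geq\mu_r(\phi_r)$ and $\{u<v'\}\subset\{u<v\}$. Hence $v'\leq u$. With $H=\max(u,v)$ this gives $H+\phi_r+\phi_s\leq u\leq H$. So $u\in\Ker(H)$, $v\leq H$, and \cite[Theorem 3.1]{ACCP09} applies.
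\end{proof}

\section{Rooftops and Connectivity}\label{sec:roof}

In this section $\Omega$ is bounded and hyperconvex. We show that in $\E$ the only obstruction to the rooftop equality lies at the boundary.

\subsection{A corrected rooftop equality}

\begin{theorem}\label{thm:roof}
Let $u,v\in\PSHM$ and $\varphi=P[u](v)$. Then $\varphi=P(\hat\varphi,v)$. If $u\in\E$, then
\begin{equation}\label{eq:roof}
\varphi=P(g_u,v,\tilde\varphi).
\end{equation}
In particular, for $u\in\E$ we have $P[u](v)=P(g_u,v)$ if and only if $P(g_u,v)\leq\tilde\varphi$.
\end{theorem}

\begin{proof}
Let $\psi$ be either $P(\hat\varphi,v)$ or $P(g_u,v,\tilde\varphi)$. Then $\varphi\leq\psi\leq v$. By \cite[Corollary 4.7]{ACLR}, the measure $\mu_r(\varphi)$ vanishes on $\{\varphi<v\}$, hence on $\{\varphi<\psi\}$. So Theorem~\ref{thm:general} applies to the pair $(\varphi,\psi)$.

In the first case condition (b) holds. In the second case, $w=P(u-g_u)$ is in $\E^a$ by (C4). Since $\psi+w\leq\min(u,v)$, we have $\psi+w\leq\varphi$, and condition (c) holds by Lemma~\ref{lem:Ea}. In both cases $\varphi\geq\psi$.
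\end{proof}

\subsection{Geodesic connectivity}

For $u_0,u_1\in\PSHM$, consider the plurisubharmonic functions on $\Omega\times\{1<|\zeta|<e\}$ of the form $(z,\zeta)\mapsto v_{\log|\zeta|}(z)$ with $\limsup_{t\to j}v_t\leq u_j$ for $j=0,1$. The largest of them is the geodesic below $u_0$ and $u_1$. The two functions are \emph{connectable} if this geodesic tends to $u_j$ in $L^1_{\rm loc}$ as $t\to j$, for $j=0,1$. By the criterion of Darvas \cite{Dar17}, in the local form due to Rashkovskii (\cite[Theorem 8.1]{Ras22}, see also \cite[(4.2)]{ACLR}), this happens if and only if
\begin{equation}\label{eq:Darvas}
P[u_0](u_1)=u_1\quad\text{and}\quad P[u_1](u_0)=u_0 .
\end{equation}

\begin{theorem}\label{thm:conn}
Two functions $u_0,u_1\in\E$ are connectable if and only if $u_0\leq g_{u_1}$, $u_1\leq g_{u_0}$, and
\begin{equation}\label{eq:bdry}
\big(P[u_1](u_0)\big)^{\sim}=\tilde u_0,\qquad\big(P[u_0](u_1)\big)^{\sim}=\tilde u_1 .
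\end{equation}
\end{theorem}

\begin{proof}
The conditions follow from \eqref{eq:Darvas}, since $P[u](v)\leq g_u$. Conversely, if they hold, then \eqref{eq:roof} gives $P[u_0](u_1)=P(g_{u_0},u_1,\tilde u_1)=u_1$. The other equality in \eqref{eq:Darvas} follows by symmetry.
\end{proof}

\begin{remark}
Suppose that $H_0,H_1\in\E$ are connectable and that $H_j+\varphi_j\leq u_j\leq H_j$ with $\varphi_j\in\Ker$. Then
\[
u_1\geq P[u_0](u_1)\geq P[H_0](H_1)+\varphi_0+\varphi_1\geq u_1+\varphi_0+\varphi_1,
\]
and likewise with the indices exchanged. So \eqref{eq:bdry} is automatic, and we recover the criterion of \cite[Theorem 4.13]{ACLR}.
\end{remark}

\section{Counterexamples to the Three Conjectures}\label{sec:counter}

This section uses nothing from the previous ones except the definitions and \eqref{eq:Darvas}.

\begin{theorem}\label{thm:counter}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded hyperconvex domain with $C^2$ boundary. There are negative pluriharmonic functions $u_0,u_1$ on $\Omega$ with the same residual function $g$ such that:
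\begin{enumerate}
\item $g$ is bounded and $g\not\equiv0$, so that $g_g=0\neq g$;
\item $P[u_0](u_1)\neq u_1=P(g_{u_0},u_1)$, so that $u_0$ and $u_1$ are not connectable;
\item each of $u_0$ and $u_1$ is connectable to $g$.
\end{enumerate}
\end{theorem}

The functions $u_0,u_1,g$ are locally bounded, so they are in $\E$. Part (1) disproves idempotency. Part (2) disproves the rooftop equality, and also the sufficiency of $g_{u_0}=g_{u_1}$ for connectivity. Its necessity fails for the pair $(u_0,g)$, by (1) and (3).

We shall add up infinitely many bounded pluriharmonic functions, each almost zero outside its own region. A finite number of terms does not affect the residual function, and this keeps $g$ bounded. The terms behave more and more like Poisson kernels, and this keeps $g$ away from zero.

\subsection{Almost inner functions on disjoint sets}

Given a nonempty open set $B\Subset\Omega$, let $\nu$ be normalized Lebesgue measure on $B$. Let $\mathcal J$ be the set of compactly supported probability measures $\mu$ on $\Omega$ such that
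\begin{equation}\label{eq:Jensen}
\int\phi\,d\nu\leq\int\phi\,d\mu\qquad\text{for all }\phi\in\PSH(\Omega).
\end{equation}

\begin{lemma}\label{lem:gates}
There are a nonempty open set $B\Subset\Omega$ and pairwise disjoint open sets $W_1,W_2,\ldots\subset\Omega\setminus B$ with the following property. For every $k$ and every $0<\varepsilon<1$ there are a holomorphic function $f$ on $\Omega$ and a measure $\mu\in\mathcal J$ such that
\[
\sup_\Omega|f|<1,\qquad|f|\leq\varepsilon\ \text{ on }\Omega\setminus W_k,\qquad\int|f|\,d\mu>1-\varepsilon .
\]
\end{lemma}

\begin{remark}
On the unit ball monomials suffice. Let $a_j>0$ be such that the $a_j^2$ are rational, $a_j^2\geq1/(2n)$ and $\sum a_j^2=1$. If all $Na_j^2$ are positive integers, the monomial $\prod_j(z_j/a_j)^{Na_j^2}$ has modulus $1$ on the torus $\{|z_j|=a_j,\ j=1,\dots,n\}$, and smaller modulus elsewhere on the closed ball. For $n\geq2$, infinitely many of these tori have pairwise disjoint neighborhoods, which give the sets $W_k$. Take for $B$ a small ball about the origin, for $f$ such a monomial of high degree times a constant slightly less than $1$, and for $\mu$ the average over $B$ of the Poisson measures on a slightly smaller torus.
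\end{remark}

For a general domain we work near a point of $\overline\Omega$ farthest from the origin. After a translation and a unitary change of coordinates, this point is $0$, and
\begin{equation}\label{eq:ball}
|z|^2\leq-2R\re z_n\qquad\text{on }\overline\Omega
\end{equation}
for some $R>0$. Let $N(\xi)$ be the outer unit normal at $\xi\in\partial\Omega$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product. There are $\rho,a,A>0$ such that for all $\xi$ in $\Gamma=\partial\Omega\cap\{|z|\leq\rho\}$,
\begin{equation}\label{eq:convex}
\begin{aligned}
\re\langle\xi-z,N(\xi)\rangle&\geq a|z-\xi|^2&&\text{for }z\in\overline\Omega,\\
\re\langle\xi-z,N(\xi)\rangle&\leq A|z-\xi|^2&&\text{for }z\in\Gamma .
\end{aligned}
\end{equation}
Indeed, by \eqref{eq:ball} the $C^2$ boundary is strongly convex at $0$, hence near $0$. So Taylor's formula gives \eqref{eq:convex} for $z$ and $\xi$ in a fixed neighborhood of $0$. For the remaining $z$, the first inequality follows from the case $\xi=0$ by continuity, if $\rho$ and $a$ are small.

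The next lemma is a standard step in the construction of inner functions. The method is that of Aleksandrov \cite{Ale84}, with peak functions as in \cite{HS82,Low84}. We include a proof of the form that we need.

\begin{lemma}\label{lem:inner}
Let $\sigma$ be a probability measure on $\Gamma$, let $\beta>0$ be continuous on $\overline\Omega$, and let $\varepsilon>0$. There is an entire function $f$ with $|f|<\beta$ on $\overline\Omega$ and $\int(\beta-|f|)^2d\sigma<\varepsilon^2$.
\end{lemma}

\begin{proof}
We first find $c>0$, independent of $\beta$, and an entire function $q$ such that
\begin{equation}\label{eq:q}
|q|<\beta\ \text{ on }\overline\Omega,\qquad\int|q|^2d\sigma\geq c\int\beta^2d\sigma .
\end{equation}
Since $\beta$ is uniformly continuous and bounded away from zero, for small $\delta>0$ we have
\begin{equation}\label{eq:beta}
\beta(\xi)\leq2\beta(z)\big(1+|z-\xi|/\delta\big),\qquad z,\xi\in\overline\Omega .
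\end{equation}
Let $X$ be a maximal $\delta$-separated subset of $\Gamma$, and put
\[
e_\xi(z)=\exp\big(-\delta^{-2}\langle\xi-z,N(\xi)\rangle\big),\qquad\xi\in X.
\]
A ball of radius $m\delta$ contains at most $(2m+1)^{2n}$ points of $X$. By \eqref{eq:convex} there is therefore $L=L(n,a)$ with
\[
\sum_{\xi\in X}\big(1+|z-\xi|/\delta\big)|e_\xi(z)|\leq L,\qquad z\in\overline\Omega .
\]
By \eqref{eq:beta}, for every choice of signs the function $q=(3L)^{-1}\sum_{\xi\in X}\pm\beta(\xi)e_\xi$ satisfies $|q|\leq\frac23\beta$ on $\overline\Omega$. The average of $|q(z)|^2$ over all choices of signs is $(3L)^{-2}\sum_\xi\beta(\xi)^2|e_\xi(z)|^2$. Each $z\in\Gamma$ is within distance $\delta$ of some $\xi\in X$, and for this $\xi$ we have $\beta(\xi)\geq\beta(z)/4$ and $|e_\xi(z)|\geq e^{-A}$. Hence some choice of signs gives \eqref{eq:q} with $c=e^{-2A}(12L)^{-2}$.

Now let $s$ be the supremum of $\int|f|^2d\sigma$ over all entire $f$ with $|f|<\beta$ on $\overline\Omega$. Choose such an $f$ with $\int|f|^2d\sigma>s-c\varepsilon^2$, and take $q$ as in \eqref{eq:q} for the function $\beta-|f|$. Then $|f\pm q|<\beta$, so the parallelogram law gives
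\[
s\geq\int|f|^2d\sigma+\int|q|^2d\sigma>s-c\varepsilon^2+c\int(\beta-|f|)^2d\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
Choose $t>0$ with $b=(0,\dots,0,-t)\in\Omega$ and $4Rt\leq\rho^2$. Choose $0<r<t/2$ such that the polydisc with center $b$ and radius $2r$ is relatively compact in $\Omega$. Let $B$ be the polydisc with center $b$ and radius $r$. Take pairwise disjoint open intervals $I_k\subset(r,2r)$ and points $r_k\in I_k$, and set
\[
W_k=\{z\in\Omega:|z_n+t|\in I_k\},\qquad Z_k=\{z\in\overline\Omega:|z_n+t|=r_k\}.
\]
The sets $W_k$ are disjoint from each other and from $B$. On $Z_k$ we have $|z_n|\leq2t$, so $Z_k\cap\partial\Omega\subset\Gamma$ by \eqref{eq:ball}.

Fix $k$. For $x=(x',x_n)\in B$, take harmonic measure at $x$ on the boundary of the disc $\{x'\}\times\{|z_n+t|<r_k\}$. Its average with respect to $d\nu(x)$ is a measure $\nu_0\in\mathcal J$ carried by $Z_k$. Let $d(z)$ be the distance from $z$ to $\partial\Omega$, and define measures $\nu_j$ inductively by
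\[
\int\phi\,d\nu_{j+1}=\int\frac1{2\pi}\int_0^{2\pi}\phi\big(z_1+\tfrac12d(z)e^{i\alpha},z_2,\dots,z_n\big)\,d\alpha\,d\nu_j(z).
\]
Each $\nu_j$ has compact support in $\Omega$, and it is in $\mathcal J$ by the submean inequality. Since $n\geq2$, the coordinate $z_n$ does not move, so $\nu_j$ is carried by $Z_k$. Moreover,
\[
\int|z_1|^2d\nu_{j+1}=\int|z_1|^2d\nu_j+\frac14\int d(z)^2\,d\nu_j .
\]
As $\Omega$ is bounded, $\int d(z)^2\,d\nu_j\to0$. Hence a subsequence of $(\nu_j)$ converges weakly on $\overline\Omega$ to a probability measure $\sigma$ on $Z_k\cap\partial\Omega\subset\Gamma$.

Choose a continuous function $\beta:\overline\Omega\to[\varepsilon,1]$ with $\beta=1$ on $Z_k$, and with $\beta=\varepsilon$ where $|z_n+t|\notin I_k$. Let $f$ be given by Lemma~\ref{lem:inner}. Then $\max_{\overline\Omega}|f|<1$, and $|f|\leq\varepsilon$ on $\Omega\setminus W_k$. The Cauchy-Schwarz inequality gives $\int|f|\,d\sigma>1-\varepsilon$. So $\mu=\nu_j$ has the required property for a suitable $j$.
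\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the summands.} On the unit disc consider the harmonic function
\[
\theta(\zeta)=-2\re\frac{\zeta}{1-\zeta}=1-p(\zeta),\qquad p(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\]
We have $\theta<1$, and $|\theta(\zeta)|\leq4|\zeta|$ for $|\zeta|\leq\frac12$. For $k\geq1$ put
\[
m_k(s)=\frac1{2\pi}\int_0^{2\pi}\min\big(\theta(se^{i\alpha})+k,0\big)\,d\alpha\leq0,\qquad0\leq s<1 .
\]
Here $\min(\theta+k,0)=\min(p,k+1)-p$. The Poisson kernel $p$ has mean $1$ on each circle, and it tends to $0$ along every radius but one. By dominated convergence, $m_k(s)\to-1$ as $s\to1$.

Fix $k$, and take $f$ and $\mu$ from Lemma~\ref{lem:gates} with $\varepsilon\leq2^{-k}/40$. By Markov's inequality, $\mu(\{|f|<1-\sqrt\varepsilon\})\leq\sqrt\varepsilon$. If $\varepsilon$ is small enough, it follows that $\mu(\Omega\setminus W_k)\leq\frac1{10}$ and $\int m_k(|f|)\,d\mu\leq-\frac9{10}$. By Fubini's theorem there is then an $\alpha$ with $\int\min(\theta(e^{i\alpha}f)+k,0)\,d\mu\leq-\frac9{10}$. Put $\theta_k=\theta(e^{i\alpha}f)$, $f_k=f$ and $\mu_k=\mu$. The function $\theta_k$ is pluriharmonic, and it is bounded because $\sup|f_k|<1$. We have
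\begin{gather}
\theta_k<1\ \text{ on }\Omega,\qquad|\theta_k|\leq\frac{2^{-k}}{10}\ \text{ on }\Omega\setminus W_k,\label{eq:small}\\
\mu_k(\Omega\setminus W_k)\leq\frac1{10},\qquad\int\min(\theta_k+k,0)\,d\mu_k\leq-\frac9{10}.\label{eq:deep}
\end{gather}

The sets $W_k$ are disjoint, so $\sum_k|f_k|\leq2$. By the submean inequality, $\sum_k\sup_K|f_k|<+\infty$ for every compact set $K\subset\Omega$. Hence, for every $S\subset\mathbb N=\{1,2,\dots\}$, the series
\[
u_S=-2+\sum_{k\in S}\theta_k
\]
converges locally uniformly to a pluriharmonic function. By \eqref{eq:small},
\begin{equation}\label{eq:uS}
u_S\leq-\frac9{10}\ \text{ on }\Omega,\qquad|u_S+2|\leq\frac1{10}\ \text{ outside }\bigcup_{k\in S}W_k .
\end{equation}
In particular, $u_S=\theta_k+u_{S\setminus\{k\}}\leq\theta_k$ for $k\in S$. We write $G_S=g_{u_S}$.

\smallskip
\emph{Step 2: if $S$ is infinite, then $-2\leq G_S\leq0$ and $G_S\not\equiv0$.} The negative function $u_{S\setminus\{1,\dots,m\}}$ differs from $u_S$ by a bounded function, so it lies below $G_S$. It tends to $-2$ as $m\to\infty$, and hence $G_S\geq-2$. Given $C>0$, choose $k\in S$ with $k\geq C$. By \eqref{eq:Jensen} and \eqref{eq:deep},
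\[
\int P(u_S+C,0)\,d\nu\leq\int P(u_S+C,0)\,d\mu_k\leq\int\min(\theta_k+k,0)\,d\mu_k\leq-\frac9{10}.
\]
Letting $C\to+\infty$ gives $\int G_S\,d\nu\leq-\frac9{10}$.

\smallskip
\emph{Step 3: if $S$ is infinite and $S\cap T=\emptyset$, then $P[u_S](u_T)\neq u_T$.} Given $C>0$, choose $k\in S$ with $k\geq C+2$. Since $k\notin T$, \eqref{eq:uS} gives
\[
u_T\leq\ell_k:=-\frac{19}{10}+\one_{\Omega\setminus W_k}.
\]
As $\ell_k\geq-2$, we obtain
\[
P(u_S+C,u_T)\leq\min(\theta_k+C,\ell_k)\leq\ell_k+\min(\theta_k+k,0).
\]
By \eqref{eq:Jensen} and \eqref{eq:deep},
\[
\int P(u_S+C,u_T)\,d\nu\leq-\frac{19}{10}+\frac1{10}-\frac9{10}=-\frac{27}{10}.
\]
Letting $C\to+\infty$ gives $\int P[u_S](u_T)\,d\nu\leq-\frac{27}{10}$. On the other hand, $u_T\geq-\frac{21}{10}$ on $B$ by \eqref{eq:uS}.

\smallskip
\emph{Step 4: there is an infinite set $S_*$ such that $G_S=G_{S_*}$ for all infinite $S\subset S_*$.} If $S'\setminus S$ is finite, then $u_S-u_{S'}$ is bounded above, and so $G_S\leq G_{S'}$. Let $I(S)$ be the Lebesgue integral of $G_S$ over $\Omega$. For infinite $S$ it is finite by Step 2. Choose infinite sets $\mathbb N=S_0\supset S_1\supset\cdots$ such that
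\[
I(S_j)\geq\sup\{I(S):S\subset S_{j-1}\text{ infinite}\}-\frac1j .
\]
Choose $k_1<k_2<\cdots$ with $k_j\in S_j$, and put $S_*=\{k_1,k_2,\dots\}$. Then $S_*\setminus S_j$ is finite for every $j$. If $S\subset S_*$ is infinite, then $G_S\geq G_{S_*}$, while for every $j$
\[
I(S)=I(S\cap S_{j-1})\leq I(S_j)+\frac1j\leq I(S_*)+\frac1j .
\]
Thus $G_S=G_{S_*}$ almost everywhere, hence everywhere.

\smallskip
\emph{Step 5: conclusion.} Split $S_*$ into two disjoint infinite sets $S$ and $T$, and put $u_0=u_S$, $u_1=u_T$ and $g=G_{S_*}$. By Step 4, $g_{u_0}=g_{u_1}=g$. Step 2 gives (1). Since $u_1\leq g$, we have $P(g_{u_0},u_1)=u_1$, so Step 3 and \eqref{eq:Darvas} give (2).

Finally, $P(u_j+C,0)\leq g\leq0$ implies $P(u_j+C,g)=P(u_j+C,0)$, and so $P[u_j](g)=g$. Also $P[g](u_j)=u_j$, because $u_j\leq g$. By \eqref{eq:Darvas} this proves (3), which is a case of \cite[Corollary 8.2]{Ras22}.
\end{proof}

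\begin{remark}
The restriction $n\geq2$ is necessary. Let $w_j=P(u+j,0)$. On a bounded planar domain, $P(w_j-g_u)$ increases to $0$ quasi-everywhere by \cite[Corollary 3.8]{DN}. Since $P(u+j,v)\geq P(w_j-g_u)+P(g_u,v)$, the rooftop equality holds there.
\end{remark}

\section{Open Problems}\label{sec:open}

We leave two questions unanswered.

\medskip
\noindent$(1)$ \emph{Rough domains.} The proof of Theorem~\ref{thm:counter} uses the smoothness of $\partial\Omega$ only near one point of contact with an enclosing ball. We do not know whether the theorem holds on every bounded hyperconvex domain of dimension at least two.

\medskip
\noindent$(2)$ \emph{Interior singularities outside $\E$.} The first identity of Theorem~\ref{thm:roof} holds for all $u\in\PSHM$, but we have proved \eqref{eq:roof} only for $u\in\E$. Does it hold for every $u$? This would mean that interior singularities never obstruct the rooftop equality.

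\begin{thebibliography}{ACCP09}

\bibitem[ACCP09]{ACCP09} P. \AA hag, U. Cegrell, R. Czy\.z and H. H. Pham, \emph{Monge-Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl. 92 (2009), 613--627.

\bibitem[ACLR25]{ACLR} P. \AA hag, R. Czy\.z, C. H. Lu and A. Rashkovskii, \emph{Geodesic connectivity and rooftop envelopes in the Cegrell classes}, Math. Ann. (2025); arXiv:2405.04384.

\bibitem[Ale84]{Ale84} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT87]{BT87} E. Bedford and B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

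\bibitem[B\l o04]{Blo04} Z. B\l ocki, \emph{On the definition of the Monge-Amp\`ere operator in $\C^2$}, Math. Ann. 328 (2004), 415--423.

\bibitem[Ceg04]{Ceg04} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[Ceg08]{Ceg08} U. Cegrell, \emph{A general Dirichlet problem for the complex Monge-Amp\`ere operator}, Ann. Polon. Math. 94 (2008), 131--147.

\bibitem[Dar17]{Dar17} T. Darvas, \emph{The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. 139 (2017), 1275--1313.

\bibitem[DDLP24]{DDLP} T. D. Do, H.-S. Do, V. T. Le and N. T. C. Pham, \emph{A Dirichlet type problem for non-pluripolar complex Monge-Amp\`ere equations}, arXiv:2407.00937.

\bibitem[DN26]{DN} T. D. Do and V. T. Nguyen, \emph{Difference envelopes and boundary values in the Cegrell classes}, arXiv:2612.20078.

\bibitem[DP26]{DP} T. D. Do and H. H. Pham, \emph{Comparison principles for Monge-Amp\`ere measures on pluripolar sets}, arXiv:2604.19347.

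\bibitem[GLZ19]{GLZ19} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. 113 (2019), 273--313.

\bibitem[HS82]{HS82} M. Hakim and N. Sibony, \emph{Fonctions holomorphes born\'ees sur la boule unit\'e de $\C^n$}, Invent. Math. 67 (1982), 213--222.

\bibitem[L\o w84]{Low84} E. L\o w, \emph{Inner functions and boundary values in $H^\infty(\Omega)$ and $A(\Omega)$ in smoothly bounded pseudoconvex domains}, Math. Z. 185 (1984), 191--210.

\bibitem[Ngu26]{Ng} V. T. Nguyen, \emph{On a boundary value problem of Cegrell}, arXiv:2612.20842.

\bibitem[PSWZ26]{PSWZ} K. Pang, H. Sun, Z. Wang and X. Zhou, \emph{Capacity stability of complex Monge-Amp\`ere equations with moving prescribed singularities}, arXiv:2607.12797.

\bibitem[Ras22]{Ras22} A. Rashkovskii, \emph{Rooftop envelopes and residual plurisubharmonic functions}, Ann. Polon. Math. 128 (2022); arXiv:2103.14514.

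\bibitem[Ras23]{Ras23} A. Rashkovskii, \emph{Plurisubharmonic interpolation and plurisubharmonic geodesics}, Axioms 12 (2023); arXiv:2306.11403.

\bibitem[Xin96]{Xing96} Y. Xing, \emph{Continuity of the complex Monge-Amp\`ere operator}, Proc. Amer. Math. Soc. 124 (1996), 457--467.

\end{thebibliography}

\end{document}
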